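\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Asymptotic formulas for cells spanned by lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the asymptotic numbers of cells and nodes obtained by joining the points of a large
rectangular grid, in all three versions of this problem of Blomberg, Shannon and Sloane. For
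instance, the chords between the boundary lattice points of an $n\times n$ square make
$(8+3/\pi^2+o(1))n^4$ cells. In every dimension we also count the faces of the arrangement spanned
by the lattice points of a dilated convex body, and the chambers of their chamber complex. For this we
show that the lattice on a rational hyperplane is a Gowers uniform function of its equation.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Pi$ be a convex polygon with vertices in $\Z^2$. A {\bf chord} is a segment joining two lattice
points of the boundary of $\Pi$ which are not on a common side. The chords cut $\Pi$ into {\bf cells}.
A {\bf node} is a boundary lattice point or a point where chords cross. We write $\cC(\Pi)$ and
$\cN(\Pi)$ for the numbers of cells and nodes. They would be easy to compute if three chords never met at
an interior point.

The analogous numbers for the diagonals of a regular polygon were determined by Poonen and Rubinstein
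\cite{PR}. Legendre \cite{Legendre} and Griffiths \cite{Griffiths} solved the case of the $1\times n$
rectangle. Blomberg, Shannon and Sloane \cite{BSS} posed the problem for the $m\times n$ rectangle in three
versions. The graph $BC(m,n)$ consists of the boundary and the chords. In $AC(m,n)$ all pairs of lattice points of the
rectangle are joined, and in $LC(m,n)$ these segments are extended to the boundary. They collected
data for the three families, and gave upper bounds for $BC(m,n)$ by moving the boundary points into general position.
For $m=n$ such a position gives $(17/2+o(1))n^4$ cells. As far as we know, no exact or asymptotic formula
has been found for any of the three families with $m=n$.

Our first result treats $BC(m,n)$ and every other lattice polygon. Let $a_1,a_2,\dots$ be the lattice
lengths of the sides of $\Pi$, and put
$$
L=\sum_i a_i,\qquad
E=\frac1{24}\Big(L^4-4L\sum_i a_i^3+3\sum_i a_i^4\Big),\qquad
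E_0=\frac14\sum_{\{i,j\}}a_i^2a_j^2,
$$
where the last sum runs over the pairs of distinct parallel sides. Throughout, $\eps>0$ is arbitrarily small,
$A\ll B$ means $A=O(B)$, and $x_+=\max(x,0)$.

\begin{theorem}
\label{Boundary}
We have
\begin{align*}
\cC(\Pi)&=E-\Big(1-\frac6{\pi^2}\Big)E_0+O(L^{15/4+\eps}),\\
\cN(\Pi)&=E-\Big(1-\frac9{2\pi^2}\Big)E_0+O(L^{15/4+\eps}).
\end{align*}
The implied constants depend only on $\eps$ and on the directions of the sides.
\end{theorem}

Thus, up to $O((m+n)^{15/4+\eps})$, the numbers of cells and nodes of $BC(m,n)$ are
$$
2mn(m+n)^2+\frac{3(m^4+n^4)}{2\pi^2}\qquad\text{and}\qquad 2mn(m+n)^2+\frac{9(m^4+n^4)}{8\pi^2}.
$$
In particular the general position bound is not asymptotically sharp.

When all lattice points are used, we work in any dimension $d\ge2$. Fix a compact convex set
$K\subset\R^d$ with nonempty interior. For positive integers $m\le n$ put
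$$
X=K\cap\big(m^{-1}\Z^{d-1}\times n^{-1}\Z\big),\qquad D=m^{d-1}n.
$$
Let $\cH$ be the arrangement of all hyperplanes affinely spanned by points of $X$. Denote by $f_j$ the
number of its $j$-dimensional faces, and by $t_k$ the number of its vertices which lie on exactly $k$ of the
hyperplanes. The {\bf wall} of $H\in\cH$ is $\conv(H\cap X)$. A {\bf chamber} is a component of the complement
of the walls in $\conv(X)$. The cones over the chambers are the standard domains of quasi-polynomiality of the vector
partition function of $X\times\{1\}$, see \cite{Sturmfels}. Let $f_d^*$ be the number of chambers, and
$f_0^*$ the number of points which lie in $d$ walls with linearly independent normals.

The number of lines spanned by the $n\times n$ grid is asymptotic to $9n^4/(4\pi^2)$ \cite{EMHM}. Their
intersection points were studied by Mustonen \cite{Mustonen}, and Beck's theorem \cite{Beck} implies that the
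number of these points has order $n^8$. In higher dimension, the order of the number of spanned hyperplanes through
the origin was found in \cite{BHPT}. We prove

\begin{theorem}
\label{Main}
There are positive constants $c_j$, $c_j^*$ and $\tau_k$, depending only on $K$ and the index, such that
\begin{gather*}
f_j\sim c_jD^{d^2}\quad(0\le j\le d),\qquad f_j^*\sim c_j^*D^{d^2}\quad(j=0,d),\\
t_k\sim\tau_kD^{d^2}\quad(k\ge d)
\end{gather*}
as $m\to\infty$, uniformly in $n\ge m$.
\end{theorem}

For $m=n$ we are counting with the lattice points of $nK$, and $D^{d^2}=n^{d^3}$. Note that every
multiplicity $k\ge d$ occurs at a positive proportion of the vertices. The constants are given by the
integral (\ref{Const}) in \S 3.

\begin{cor}
\label{Grid}
As $\min(m,n)\to\infty$, the numbers of cells and of nodes of $AC(m,n)$ and of $LC(m,n)$ are each
asymptotic to a positive constant times $(mn)^4$.
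\end{cor}

To prove Theorem \ref{Main}, we choose $d$ members of $\cH$ at random and ask which other members pass
through their common point. The equations of these are combinations of the $d$ chosen equations with small
rational coefficients. Whether a hyperplane belongs to $\cH$ is decided by the lattice of
points on it. For one hyperplane, the equidistribution of such lattices is well understood
\cite{Schmidt,Marklof,AES}. We need their joint distribution for arbitrarily many hyperplanes with linearly
dependent equations. Lemma \ref{Indep} shows that they are asymptotically independent.

\section{Proof of Theorem \ref{Boundary}}
Translate $\Pi$ so that the origin is a vertex. We delete the $O(L)$ chords which end at a vertex of $\Pi$,
which changes both counts by $O(L^3)$. Every endpoint now lies on a unique side. Let $k(P)$ be the
number of chords through an interior point $P$. Inserting the chords one at a time, we see that
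\begin{equation}
\label{Euler}
\cC(\Pi)=\sum_P(k(P)-1)_++O(L^3),\qquad \cN(\Pi)=\sum_P 1_{k(P)\ge2}+O(L^3).
\end{equation}
A {\bf crossing} is a pair of chords which meet in the interior. It is {\bf special} if both chords join the same two
parallel sides, and {\bf ordinary} otherwise. Crossings correspond to sets of four endpoints with no
three on one side. Hence there are $E+O(L^3)$ crossings, and $E_0+O(L^3)$ of them are special.

\begin{lem}
\label{Triple}
There are $O(L^{15/4+\eps})$ ordinary crossings at points $P$ with $k(P)\ge3$.
\end{lem}

\begin{proof}
Write $x\wedge y$ for the determinant of $x,y\in\R^2$, and recall that
\begin{equation}
\label{Wedge}
(x\wedge y)w=(x\wedge w)y-(y\wedge w)x.
\end{equation}
To a chord $AB$ we attach $w=B-A$ and
$$
u=(A,1)\times(B,1)=(-w_2,w_1,A\wedge B)\in\Z^3.
$$
Suppose that $AB$ and $A'B'$ form an ordinary crossing at $P$, and let $q$ be the least positive integer with
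$qP\in\Z^2$. Since $(qP,q)$ is primitive, there is an integer $\kappa\ne0$ with
\begin{equation}
\label{Kappa}
u\times u'=\kappa\,(qP,q),\qquad w\wedge w'=\kappa q.
\end{equation}
We fix the sides containing $A,B,A',B'$, and call their primitive directions $e,f,e',f'$. As the crossing
is ordinary, we can name the points so that $e\wedge f'\ne0$ and one of the following holds:
$$
\text{(i)}\ \ e\wedge f\ne0,\qquad\qquad\text{(ii)}\ \ e\wedge f=e'\wedge f'=0.
$$
Put $Q=L^{7/4}$.

We first count the crossings with $q\le Q$, whether or not there is a third chord. Write $A=z+te$, where $z$ is a
fixed end of the side of $A$, and put
$$
\alpha=e\wedge w',\qquad\beta=(B-z)\wedge w'.
$$
Then $w\wedge w'=\beta-t\alpha$ and $\alpha=O(L)$. For fixed $A'$, the value of $\alpha$ determines $B'$.
So $\alpha=0$ accounts for $O(L^3)$ crossings, and we assume $\alpha\ne0$.

Fix $B,A',B'$. The linear map $x\mapsto(x\times(B,1))\times u'$ has kernel $\R(B,1)$, because $B$ is not
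on the line $A'B'$. The vectors $(z,1),(e,0),(B,1)$ are independent. Hence the images $x_0$ and $x_1$ of
$(z,1)$ and $(e,0)$ are independent. As $u\times u'=x_0+tx_1$, the integer $\kappa$ divides the nonzero
vector $x_0\times x_1$, which does not depend on $t$ and has size $L^{O(1)}$. This leaves $O(L^\eps)$ values of $\kappa$.
For each of them, (\ref{Kappa}) confines $t$ to an interval of length $|\kappa|Q/|\alpha|$ and to one
class modulo $|\kappa|/\gcd(\kappa,\alpha)$. Moreover $\gcd(\kappa,\alpha)$ divides $\beta$. So the number
of crossings in question is
\begin{equation}
\label{Small}
\ll L^\eps(L^3+Q\sigma),\qquad\text{where}\quad\sigma=\sum_{B,A',B'}\frac{\gcd(\alpha,\beta)}{|\alpha|}.
\end{equation}

We claim that $\sigma\ll L^{2+\eps}$. In case (i), when $B$ runs along its side, $\beta$ runs through at most
$L$ terms of a progression with difference $\gamma=f\wedge w'$. Therefore
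$$
\sum_B\gcd(\alpha,\beta)\le\sum_{k\mid\alpha}k\Big(1+\frac{L\gcd(k,\gamma)}k\Big)
\ll L^{1+\eps}\gcd(\alpha,\gamma)\ll L^{1+\eps}\delta
$$
by (\ref{Wedge}), where $\delta$ is the greatest common divisor of the coordinates of $w'$. Fix $A'$. Then
$\delta$ divides $f'\wedge w'$, a nonzero integer of size $O(L)$ which does not depend on $B'$. For each value
of $\delta$, the numbers $\alpha/\delta$ are distinct nonzero integers. Hence
$\sum_{B'}\delta/|\alpha|\ll L^\eps$, and the claim follows. In case (ii), $h=e\wedge(B-z)$ and
$h'=f'\wedge w'$ are nonzero integers of size $O(L)$ which depend only on the sides. By (\ref{Wedge}),
$\gcd(\alpha,\beta)$ divides $hw'$ and therefore $hh'$. The claim now follows from
$\sum_{B'}\gcd(\alpha,hh')/|\alpha|\ll L^\eps$. Thus (\ref{Small}) is $O(L^{15/4+\eps})$.

Next let $q>Q$, and let $u''$ be the vector of a third chord through $P$. As in (\ref{Kappa}), write
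$u'\times u''=\kappa_1(qP,q)$ and $u''\times u=\kappa_2(qP,q)$. The three vectors are coplanar, so
\begin{equation}
\label{Rel}
\kappa_1u+\kappa_2u'+\kappa u''=0,\qquad 0<|\kappa|,|\kappa_1|,|\kappa_2|\ll L^2/Q.
\end{equation}
Fix these three integers and the sides joined by the third chord. When $A$ and $B$ run over all real
points of the lines of their sides, $u$ sweeps out a smooth surface $\Sigma\subset\R^3$. If
$e\wedge f\ne0$, it is the graph of a polynomial in $w$ of degree exactly two. If $e\wedge f=0$, it is the
plane $e\wedge w=h$. Define $\Sigma'$ and $\Sigma''$ in the same way.

Suppose that $-(\kappa_1u+\kappa_2u')/\kappa\in\Sigma''$ for all $u\in\Sigma$ and $u'\in\Sigma'$.
By differentiation, every tangent plane of $\Sigma$ is parallel to every tangent plane of $\Sigma'$. Then $\Sigma$
and $\Sigma'$ are parallel planes, which is impossible for an ordinary crossing. Hence (\ref{Rel}) and the equation of
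$\Sigma''$ impose a nontrivial polynomial equation of degree at most four on the positions of
$A,B,A',B'$ along their sides. It has $O(L^3)$ solutions. The total for $q>Q$ is
$O(L^3(L^2/Q)^3)=O(L^{15/4})$.
\end{proof}

For a pair $\tau$ of parallel sides, let $k_\tau(P)$ be the number of chords through $P$ which join them.
Let $\omega(P)$ be the number of ordinary crossings at $P$. Let $\psi(k)$ be $(k-1)_+$ or $1_{k\ge2}$. Then
$$
\psi(k(P))=\omega(P)+\sum_\tau\psi(k_\tau(P))
$$
if $k(P)\le2$ or $\omega(P)=0$. At any other point $\omega(P)\ge k(P)-1$, so both sides are
$O(\omega(P))$. Lemma \ref{Triple} gives
\begin{equation}
\label{Split}
\sum_P\psi(k(P))=E-E_0+\sum_\tau\sum_P\psi(k_\tau(P))+O(L^{15/4+\eps}).
\end{equation}

The inner sum is of the type computed in \cite{Legendre,Griffiths}. Let the sides in $\tau$ have lattice
lengths $a$ and $b$, and number their lattice points in the same direction. The chords between them become the
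points $(i,j)$ of the grid $[1,a-1]\times[1,b-1]$. The chords through a point $P$ between the two sides
satisfy an equation $(1-\theta)i+\theta j=x$ with $0<\theta<1$. In this way the points of the open
strip correspond bijectively to the lines of negative slope, and $k_\tau(P)$ is the number of grid points on the line.
A line with $k$ grid points contains $(k-r)_+$ pairs whose difference is $r$ times a primitive vector. For
$r=1,2$, M\"obius inversion gives
\begin{align*}
\sum_P(k_\tau(P)-r)_+&=\sum_{\substack{i,j\ge1\\ \gcd(i,j)=r}}(a-1-i)_+(b-1-j)_+\\
&=\frac{3a^2b^2}{2\pi^2r^2}+O(L^3\log L),
\end{align*}
since $\sum_{i\ge1}(a-1-ki)_+=a^2/(2k)+O(a)$ uniformly in $k\ge1$. As $1_{k\ge2}=(k-1)_+-(k-2)_+$,
Theorem \ref{Boundary} follows from (\ref{Euler}) and (\ref{Split}).\qed

\section{The constants in Theorem \ref{Main}}
Put $r=d-1$. Let $Y$ be the space of translates of lattices of covolume one in $\R^r$. The group
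$G=\SL_r(\R)\ltimes\R^r$ acts transitively on $Y$ and preserves a probability measure $\mu$. For $r=1$ we
have $Y=\R/\Z$. We use the maximum norm $|\cdot|$ for vectors and matrices.

For $\eta\in\R^{d+1}$ with $(\eta_1,\dots,\eta_d)\ne0$, let $H(\eta)$ be the hyperplane
$\eta_1x_1+\dots+\eta_dx_d=\eta_{d+1}$. If $\eta_d\ne0$ and $y\in Y$, put
$$
\Gamma(\eta,y)=\{x\in H(\eta)\ |\ (x_1,\dots,x_r)\in|\eta_d|^{1/r}y\}.
$$
For $u\in\Z^{d+1}$ put
$$
\tilde u=D^{-1}(mu_1,\dots,mu_r,nu_d,u_{d+1}).
$$
For a matrix, the tilde acts on each column. The point $(z_1/m,\dots,z_r/m,z_d/n)$ lies on $H(\tilde u)$ if and
only if $u_1z_1+\dots+u_dz_d=u_{d+1}$. We set $g(u)=g$ if $u_1,\dots,u_d$ generate the ideal of a positive
integer $g$ and this ideal contains $u_{d+1}$. If there is no such $g$, we set $g(u)=0$. This definition also
makes sense over $\hat\Z=\prod_p\Z_p$. When $g(u)=1$ and $u_d\ne0$, put
$$
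y(u)=|u_d|^{-1/r}\{z\in\Z^r\ |\ u_1z_1+\dots+u_rz_r\equiv u_{d+1}\ (\mathrm{mod}\ u_d)\}\in Y.
$$
Since $\tilde u_d=u_d/m^r$, we then have
\begin{equation}
\label{Trace}
X\cap H(\tilde u)=K\cap\Gamma(\tilde u,y(u)).
\end{equation}

Each member of $\cH$ is $H(\tilde u)$ for exactly two vectors $\pm u$ with $g(u)=1$. There is an
$R=R(K)\ge1$ such that
\begin{align}
\label{R1}
g(u)=1\ \text{ and }\ H(\tilde u)\in\cH\quad&\Longrightarrow\quad|\tilde u|\le R,\\
\label{R2}
K\cap\Gamma(\eta,y)\text{ spans }H(\eta)\quad&\Longrightarrow\quad|\eta|\le R.
\end{align}
Indeed, by Cramer's rule the coordinates of a nonzero integer multiple of $\tilde u$ are, up to sign, the maximal minors of a
matrix with $d$ rows $(x,1)$, $x\in X$. This gives (\ref{R1}). For (\ref{R2}), the covolume of
$\Gamma(\eta,y)$ is the Euclidean length of $(\eta_1,\dots,\eta_d)$, so this length is at most
$\mathrm{diam}(K)^r$. Then $\eta_{d+1}$ is bounded because $H(\eta)$ meets $K$.

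Now we describe the limiting picture at a vertex. Let $\cP$ be the set of primitive vectors of $\Z^d$
whose first nonzero coordinate is positive. It contains the standard basis $e_1,\dots,e_d$. For a
$(d+1)\times d$ matrix $\xi$, let $\xi^\circ$ be the block of its first $d$ rows. If $\xi$ is real and $\xi^\circ$ is
invertible, the hyperplanes $H(\xi a)$, $a\in\cP$, have a unique common point $P(\xi)$. Take a Haar random
$(d+1)\times d$ matrix $\hat U$ over $\hat\Z$ and points $y_a\in Y$ $(a\in\cP)$ with law $\mu$, all
independent. Put $g_a=g(\hat Ua)$, and $\Gamma_a=\Gamma(\xi a/g_a,y_a)$ when $g_a\ge1$. For almost every
$\xi$ we obtain random sets
\begin{align*}
S&=\{a\in\cP\ |\ g_a\ge1,\ K\cap\Gamma_a\text{ spans }H(\xi a)\},\\
S^*&=\{a\in S\ |\ P(\xi)\in\conv(K\cap\Gamma_a)\}.
\end{align*}
We will see in \S 5 that they are almost surely finite.

For a finite set $M\subset\Q^d$ of nonzero, pairwise non-proportional vectors, let $b(M)$ be the number of bases of
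$\Q^d$ contained in $M$. A {\bf weight} is a function $\Phi$ of such sets which depends only on the isomorphism class of the
matroid of $M$ and satisfies $0\le\Phi(M)\ll b(M)$. For a weight $\Phi$ and a set $W\subset\R^d$ whose boundary has
measure zero, define
\begin{equation}
\label{Const}
c(\Phi,W)=\frac1{2^d\,d!}\int_{P(\xi)\in W}\E\left[1_{e_1,\dots,e_d\in S}\,\frac{\Phi(S)}{b(S)}\right]d\xi,
\end{equation}
where $d\xi$ is Lebesgue measure. The integrand is bounded, and it vanishes for $|\xi|>R$ by (\ref{R2}). Define
$c^*(\Phi,W)$ by the same formula with $S^*$ in place of $S$.

For a vertex $P$ of $\cH$, let $M(P)$ consist of one rational normal of each member of $\cH$ through $P$. Let
$M^*(P)\subset M(P)$ correspond to those whose walls contain $P$. We call $P$ {\bf singular} if it lies on the
relative boundary of a wall. Theorem \ref{Main} will be deduced from

\begin{theorem}
\label{Local}
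As $m\to\infty$, uniformly in $n\ge m$, the following sums over the vertices of $\cH$ satisfy
\begin{gather*}
D^{-d^2}\sum_{P\in W}\Phi(M(P))\to c(\Phi,W),\qquad
D^{-d^2}\sum_{P\in W}\Phi(M^*(P))\to c^*(\Phi,W),\\
D^{-d^2}\sum_{P\ \mathrm{singular}}b(M(P))\to0.
\end{gather*}
Both constants are positive if $W$ contains the interior of $K$ and $\Phi$ is not identically zero.
\end{theorem}

\begin{ex}
Let $d=2$ and $K=[0,1]^2$. Then $\Gamma(\eta,y)$ is a progression of step $\rho=(\eta_1^2+\eta_2^2)^{1/2}$ with a
uniform random phase. If $H(\eta)\cap K$ has length $l$, it contains two points of the progression with
probability $\min(1,(l/\rho-1)_+)$. The integral of this against $\rho^2d\rho$ is $l^3/8$. By Crofton's
formula the integral of $l^3$ over oriented lines is $6$. Also $g_{e_1}=1$ with probability $6/\pi^2$. Thus
$$
c(b,\R^2)=\frac18\Big(\frac6{\pi^2}\cdot\frac34\Big)^2=\frac12\Big(\frac9{4\pi^2}\Big)^2.
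$$
The weight $b$ counts pairs of non-parallel lines, so this agrees with \cite{EMHM}.
\end{ex}

\section{Preliminaries}
We use Ekedahl's sieve in the following form.

\begin{lem}
\label{Sieve}
Let $F_1,F_2\in\Z[x_1,\dots,x_k]$ be nonzero and coprime over $\Q$. Let $x$ be uniform in
$\Z^k\cap\prod_i[-B_i,B_i]$. Then
$$
\lim_{T\to\infty}\ \liminf_{\min B_i\to\infty}\ \mathrm{Prob}\big(1\le\gcd(F_1(x),F_2(x))\le T\big)=1.
$$
For almost every $x\in\hat\Z^k$, the values $F_1(x),F_2(x)$ generate the ideal of a positive integer.
\end{lem}

\begin{proof}
By Poonen \cite[Lemma 5.1]{Poonen}, applied in each orthant, the upper limit of the probability that the two
values have a common prime factor larger than $T$ tends to $0$ as $T\to\infty$. For a fixed prime $p$, the density of
$p^e\mid F_1(x)$ tends to $0$ as $e\to\infty$, since the zero set of $F_1$ in $\Z_p^k$ is null. This proves
the first assertion. The second follows from the same null sets and the Borel--Cantelli lemma, as $F_1$ and
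$F_2$ have $O(p^{k-2})$ common zeros modulo $p$.
\end{proof}

Let $s\ge2$ and $\Omega=\{0,1\}^s$. The Gowers norm \cite{Gowers} of a function $f$ on a finite abelian
group is given by
$$
\|f\|_{U^s}^{2^s}=\E_{z,h_1,\dots,h_s}\prod_{\omega\in\Omega}f_\omega(z_\omega),\qquad
z_\omega=z+\omega_1h_1+\dots+\omega_sh_s.
$$
Here $\E$ is the average over the group, and $f_\omega$ is $f$ or $\bar f$ according as
$\omega_1+\dots+\omega_s$ is even or odd. If $|\psi_i|\le1$ and $\psi_i(h_1,\dots,h_s)$ does not depend on
$h_i$, then $s$ applications of the Cauchy--Schwarz inequality give
\begin{equation}
\label{CS}
\Big|\E_{h_1,\dots,h_s}f(z+h_1+\dots+h_s)\prod_{i=1}^s\psi_i(h_1,\dots,h_s)\Big|\le\|f\|_{U^s}
\end{equation}
for every $z$, see \cite[Appendix B]{GT}.

For $r\ge2$ we need three results of homogeneous dynamics. Let $\gamma_t\in\SL_r(\R)$ be the
elementary matrix with $(1,2)$ entry $t$. It acts diagonally on each power $Y^k$.
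\begin{itemize}
\item[(a)] The lattices $N^{-1/r}\Lambda$, where $\Lambda\subset\Z^r$ and $\Z^r/\Lambda\cong\Z/N\Z$,
become equidistributed among the lattices of covolume one as $N\to\infty$. This is the
equidistribution of Hecke points \cite{COU,EO}.
\item[(b)] The flow $\gamma_t$ is mixing on $(Y,\mu)$. This follows from the Howe--Moore theorem \cite{HM},
as $\SL_r(\R)$ is ergodic on $Y$. In particular $\gamma_1$ is ergodic on $(Y^k,\mu^k)$.
\item[(c)] Every ergodic invariant probability measure of the flow $\gamma_t$ on $Y^k$ is invariant under a closed
subgroup of $G^k$ and carried by one of its orbits. This is Ratner's theorem \cite{Ratner91}.
\end{itemize}

Call $z=(v,c)\in(\Z/N\Z)^r\times\Z/N\Z$ {\bf admissible} if $\gcd(v_1,\dots,v_r,N)=1$. In that case put
$$
y_N(z)=N^{-1/r}\{x\in\Z^r\ |\ v\cdot x\equiv c\ (\mathrm{mod}\ N)\}\in Y.
$$
For a function $F$ on $Y$, let $F_N(z)=F(y_N(z))$ if $z$ is admissible, and $F_N(z)=0$ otherwise.

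\begin{lem}
\label{Uniform}
Let $r\ge1$ and $s\ge2$. If $F$ is bounded and continuous and $\int F\,d\mu=0$, then
$\|F_N\|_{U^s}\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
First let $r=1$. Then $y_N(v,c)=c\bar v/N$, where $v\bar v\equiv1\pmod N$. By uniform approximation we may
take $F(y)=\exp(2\pi iky)$ with an integer $k\ne0$. Write $z_\omega=(v_\omega,c_\omega)$. The average over the
coordinate $c$ of $z$ vanishes unless all $v_\omega$ are units and
$$
k\sum_\omega(-1)^{\omega_1+\dots+\omega_s}\,\bar v_\omega\equiv0\pmod N.
$$
Multiplying by $\prod v_\omega$, we get a congruence for a fixed integer polynomial in the first coordinates
of $z,h_1,\dots,h_s$. This polynomial is nonzero, because the linear forms $v_\omega$ are pairwise
non-proportional. The proportion of its zeros modulo $p^e$ is $O(1/p)$, and for fixed $p$ it tends to $0$
as $e\to\infty$. The largest prime power dividing $N$ tends to infinity with $N$, and the assertion follows.

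Now let $r\ge2$. Let $\mu_N$ be the law of $y_N(z)$ for a uniform admissible $z$. Its projection to the
space of lattices is the measure in (a), and it is invariant under translations by $N^{-1/r}\Z^r$. The
projection is a proper map, so the $\mu_N$ are tight. Every limit is invariant under all translations and has the same
projection as $\mu$. Hence $\mu_N\to\mu$.

Restrict the uniform probability measure on the tuples $(z,h_1,\dots,h_s)$ to those for which all $z_\omega$ are
admissible. Let $\lambda_N$ be its image in $Y^\Omega$ under $(y_N(z_\omega))_{\omega}$. Then
$$
\|F_N\|_{U^s}^{2^s}=\int\prod_\omega F_\omega(y_\omega)\,d\lambda_N.
$$
For $\omega\ne\omega'$ the pair $(z_\omega,z_{\omega'})$ is uniformly distributed. So the marginal of
$\lambda_N$ on any two factors is at most $\mu_N\times\mu_N$, and the $\lambda_N$ are tight. For
$\gamma\in\SL_r(\Z)$ we have $\gamma\,y_N(v,c)=y_N({}^t\gamma^{-1}v,c)$, and
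$(v,c)\mapsto({}^t\gamma^{-1}v,c)$ is a group automorphism. Thus $\lambda_N$ is invariant under $\gamma_1$.

Let $\lambda$ be a limit of a subsequence. It suffices to show that $\lambda$ is a multiple of
$\mu^\Omega$. Suppose that $\lambda\ne0$ and normalize it to have mass one. Its marginals on two factors are
$\gamma_1$-invariant and absolutely continuous with respect to $\mu^2$, so they equal $\mu^2$ by (b). We pass
from pairwise to full independence by rigidity of joinings, an idea which goes back to \cite{Ratner83}.

The measure $\bar\lambda=\int_0^1\gamma_t\lambda\,dt$ is invariant under the flow and has the same marginals
on two factors. Since $\mu^2$ is ergodic, almost every ergodic component of $\bar\lambda$ has these marginals too. For
such a component, let $\mathfrak l\subset\mathfrak g^\Omega$ be the Lie algebra of the subgroup in (c),
where $\mathfrak g=\mathfrak{sl}_r(\R)\ltimes\R^r$. It maps onto every pair of factors, for otherwise the orbit would
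project to a null set of $Y^2$.

We apply Ribet's commutator argument \cite{Ribet}. Fix $\omega$. For each
$\omega'\ne\omega$ choose an element of $\mathfrak l$ whose $\omega'$ component is zero and whose $\omega$
component is arbitrary. The iterated bracket of these elements vanishes outside the factor $\omega$.
Such brackets span this factor, because $[\mathfrak g,\mathfrak g]=\mathfrak g$. Hence
$\mathfrak l=\mathfrak g^\Omega$, and so $\bar\lambda=\mu^\Omega$. Finally, $\mu^\Omega$ is ergodic for $\gamma_1$
and is an average of the $\gamma_1$-invariant measures $\gamma_t\lambda$. Almost all of them must equal
$\mu^\Omega$, and therefore $\lambda=\mu^\Omega$.
\end{proof}

\section{Proof of Theorem \ref{Main} and Corollary \ref{Grid}}
All limits are taken along an arbitrary sequence with $n\ge m\to\infty$. Let $U$ be uniform among the
integer $(d+1)\times d$ matrices with $|\tilde U|\le R$. Their number is
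\begin{equation}
\label{Box}
(1+o(1))(2R)^{d(d+1)}D^{d^2}.
\end{equation}
The entries of the $d$-th row range over $[-Rm^r,Rm^r]$. The other entries range over intervals which are at
least as long.

Let $Z$ be the disjoint union of a point $0$ and the spaces $\{g\}\times Y$ for $g=1,2,\dots$. For $u\in\Z^{d+1}$ put
$\zeta(u)=(g,y(u/g))\in Z$ if $g=g(u)\ge1$ and $u_d\ne0$, and $\zeta(u)=0$ otherwise. In the model of \S 3, put
$\zeta_a=(g_a,y_a)$ if $g_a\ge1$, and $\zeta_a=0$ otherwise. We take $\xi$ uniform in $|\xi|\le R$, independent
of $\hat U$ and of the $y_a$.

\begin{lem}
\label{Indep}
For every finite $M\subset\cP$, the tuple $(\tilde U,(\zeta(Ua))_{a\in M})$ converges in law to
$(\xi,(\zeta_a)_{a\in M})$.
\end{lem}

\begin{proof}
We may assume that $M$ has at least three elements. It suffices to treat the mean of
\begin{equation}
\label{Test}
1_I(\tilde U)\prod_{a\in M}\phi_a(\zeta(Ua)),
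\end{equation}
where $I$ is a box and each $\phi_a$ is of one of two kinds. The first kind is the indicator of a connected component of
$Z$. The second kind is supported on one $\{g\}\times Y$, where it equals a continuous function $F(y)$
with $|F|\le1$ and $\int F\,d\mu=0$.

Suppose that all $\phi_a$ are of the first kind. The event $(Ua)_d=0$ has probability $o(1)$, so only the
numbers $g(Ua)$ matter. By Lemma \ref{Sieve}, the greatest common divisors of the coordinates of the vectors $U^\circ a$,
$a\in M$, lie in $[1,T]$ outside an event whose probability is small for large $T$. The same holds for $\hat U$. Outside these
events, $g(Ua)$ and $g_a$ are given by the same function of the matrix modulo $T!$. Residue classes modulo
$T!$ are equidistributed in the box $I$. Letting $T\to\infty$, we obtain the required limit.

Suppose now that $M=\{a_0,\dots,a_s\}$ and that $\phi_{a_0}$ is of the second kind, with data $g$ and $F$. We must
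show that the mean of (\ref{Test}) tends to $0$. We follow the method of the generalized von Neumann theorem
\cite{Gowers,GT}. Fix the $d$-th row of $U$, and put $N=|(Ua_0)_d|$. Then $N\ll m^r$, and we may assume $N\ge\sqrt m$ at
the cost of $o(1)$. Let $x$ be the $d\times d$ matrix of the other rows. Each $\zeta(Ua_i)$ is now a function of
$xa_i$. Write $\phi_{a_0}(\zeta(Ua_0))=f(xa_0)$. If $g\nmid N$ then $f=0$. Otherwise $f$ is a function on
$(\Z/N\Z)^d$ supported on the multiples of $g$, with $f(gz)=F_{N/g}(z)$. By Lemma \ref{Uniform},
$$
\|f\|_{U^s}\le\|F_{N/g}\|_{U^s}=o(1)
$$
uniformly in the fixed row.

The $a_i$ are pairwise non-proportional. So for $1\le i\le s$ there are rational row vectors $b_i$ with
$b_ia_i=0$ and $b_ia_0=1$. Let $q$ be a common denominator of their entries. For $0<\delta<1$ put
$J=q\Z^d\cap[0,\delta N)^d$. If $h_1,\dots,h_s\in J$ are column vectors, then $\sum h_ib_i$ is an integer matrix
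with entries $O(\delta m^r)$. Replace $x$ by $x+\sum h_ib_i$ in the product in (\ref{Test}), leaving the
factor $1_I$ as it is. This amounts to translating the box, so the mean changes by $O(\delta)$.

Now average over $h_1,\dots,h_s\in J$ with $x$ fixed. The factor of $a_0$ has become $f(xa_0+h_1+\dots+h_s)$. For $i\ge1$
the factor of $a_i$ does not depend on $h_i$. We call it $\psi_i$, and extend it by zero when $h_j\notin J$ for some $j\ne i$.
Since $s\ge2$, the product of the $\psi_i$ vanishes outside $J^s$. Identify $\Z^d\cap[0,N)^d$ with
$(\Z/N\Z)^d$, in which $J$ has density at least $(\delta/q)^d$. By (\ref{CS}) the mean of (\ref{Test}) is
$$
O(\delta)+(q/\delta)^{ds}\,o(1).
$$
Let $m\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
Call $U$ good if its columns $u$ satisfy $g(u)=1$ and $H(\tilde u)\in\cH$, and $U^\circ$ is
invertible. Each vertex $P$ is $P(\tilde U)$ for exactly $2^dd!\,b(M(P))$ good matrices. All of them satisfy
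$|\tilde U|\le R$ by (\ref{R1}). Hence
\begin{equation}
\label{Double}
\sum_{P\in W}\Phi(M(P))=\frac1{2^dd!}\sum_U\Psi(U),
\end{equation}
where $\Psi(U)=\Phi(M(P))/b(M(P))$ if $U$ is good and $P=P(\tilde U)\in W$, and $\Psi(U)=0$ otherwise. The
function $\Psi$ is bounded.

Let $U^\circ$ be invertible. The map $a\mapsto H(\tilde Ua)$ is a bijection from $\cP$ to the rational
hyperplanes through $P(\tilde U)$, and it preserves linear dependence. Let $\Delta$ be the greatest common
divisor of the maximal minors of $U$. If $H(\tilde Ua)\in\cH$, then $g(Ua)\ge1$. Moreover $g(Ua)$ divides $\Delta$,
because $a$ extends to a basis of $\Z^d$. By (\ref{R1}),
\begin{equation}
\label{Short}
|\tilde Ua|\le R\Delta.
\end{equation}
Two distinct maximal minors are coprime polynomials, so $\Delta$ is bounded in probability by Lemma
\ref{Sieve}. The inverse of $\tilde U^\circ$ is also bounded in probability. Thus for every $\eps>0$ there is a
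finite set $M\subset\cP$, containing $e_1,\dots,e_d$, which contains all solutions $a\in\cP$ of (\ref{Short}) with
probability at least $1-\eps$ for large $m$. The same argument applies to $(\xi,\hat U)$, by (\ref{R2}) and the
last part of Lemma \ref{Sieve}. It shows that $S$ is almost surely finite. Enlarging $M$, we have
$S\subset M$ with probability at least $1-\eps$.

Consider the bounded function
$$
\Psi_M(\xi,(\zeta_a)_{a\in M})=1_W(P(\xi))\,1_{e_1,\dots,e_d\in S}\,\frac{\Phi(S\cap M)}{b(S\cap M)}.
$$
By (\ref{Trace}), we have $\Psi(U)=\Psi_M(\tilde U,(\zeta(Ua))_{a\in M})$ outside an event of probability $\eps+o(1)$.

We check that $\Psi_M$ is locally constant at almost every point. For almost every $\xi$, the point $P(\xi)$ is
defined and is not on the boundary of $W$, all $(\xi a)_d$ are nonzero, and no $H(\xi a)$ supports $K$. Then
$H(\xi a)\cap\partial K$ is null in $H(\xi a)$. As $\mu$ is invariant under translations, almost surely
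\begin{itemize}
\item no point of $\Gamma_a$ lies on $\partial K$;
\item $P(\xi)$ is not in the affine hull of any $d-1$ points of $\Gamma_a$.
\end{itemize}
A small change of $(\xi,y_a)$ moves $\Gamma_a$ by an affine map close to the identity. Under the two conditions
it affects neither the relation $a\in S$ nor the relation $a\in S^*$.

So Lemma \ref{Indep} applies to the mean of $\Psi_M$. Letting $\eps\to0$, we obtain the first limit from
(\ref{Box}) and (\ref{Double}). The second is proved in the same way, counting the bases of $M^*(P)$
and using $S^*$. For the third, let $\Psi(U)$ indicate that $U$ is good and $P(\tilde U)$ is singular. The corresponding
function $\Psi_M$ vanishes near every point which satisfies the two conditions, so the limit is $0$.

It remains to prove positivity. Choose a set $M$ with $\Phi(M)>0$. After a change of basis and rescaling, we have
$\{e_1,\dots,e_d\}\subset M\subset\cP$. Take a small closed ball $B$ of matrices $\xi$ on which $P(\xi)$ is
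defined and interior to $K$, and $(\xi a)_d\ne0$ for $a\in M$. Multiplying $\xi$ by a small positive scalar
keeps $P(\xi)$ and the hyperplanes, and makes the lattices $\Gamma(\xi a,y)$ denser. After scaling $B$ in this
way, for all $\xi\in B$ and $a\in M$ there is a positive probability that $K\cap\Gamma(\xi a,y_a)$ spans $H(\xi a)$ and has
$P(\xi)$ in its convex hull.

Let $M'$ be the finite set of $a\in\cP\setminus M$ with $|\xi a|\le R$ for some $\xi\in B$. Choose distinct
primes $p_a$ $(a\in M')$ such that $a$ is not proportional modulo $p_a$ to any element of $M$. Modulo each prime $p$ we require that
\begin{itemize}
\item $\hat U$ has rank $d$, and $\hat U^\circ a\ne0$ for all $a\in M$;
\item $\hat U^\circ a=0$ if $p=p_a$.
\end{itemize}
These conditions can be satisfied for every $p$, and they fail with probability $O(p^{-2})$. So they hold for
all $p$ with positive probability. They imply $g_a\le1$ for all $a\in\cP$, with $g_a=1$ on $M$ and $g_a=0$ on
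$M'$. By (\ref{R2}) we then have $S\subset M$. Thus for almost every $\xi\in B$ we have $S=S^*=M$ with positive
probability, and both constants are positive.
\end{proof}

We can now finish the proof of Theorem \ref{Main}. Take $W=\R^d$. The weight $1_{b(M)>0}$ gives the formulas for $f_0$ and
$f_0^*$. Its restriction to the sets of $k$ elements gives the formula for $t_k$.

By Zaslavsky's theorem \cite{Zaslavsky},
$$
f_j=\sum_{\dim F=j}\ \sum_{F'\subset F}\nu(F,F'),
$$
where $F$ and $F'$ run over the nonempty intersections of members of $\cH$, including $\R^d$, and $\nu$ is the
absolute value of the M\"obius function of their poset. By the broken circuit theorem, $\nu(F,F')$ is positive and is at most the number of sets of
$j-\dim F'$ hyperplanes which cut $F'$ out of $F$. Add to such a set $d-j$ hyperplanes defining $F$. We see that the
terms with a given $F'$ add up to at most $2^d$ times the number of sets of $d-\dim F'$ hyperplanes with
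intersection $F'$. Since $\cH$ has $O(D^d)$ members, the terms with $\dim F'>0$ contribute $O(D^{d(d-1)})$.
The terms with $F'=\{P\}$ add up to $\Phi_j(M(P))$ for a nonzero weight $\Phi_j$. Theorem \ref{Local} gives the
formula for $f_j$.

We turn to the chambers, and first recall why they are convex. Take $x\in\conv(X)$ outside the walls. Let $C$
be the intersection of the interiors of all $d$-simplices with vertices in $X$ which contain $x$. The chamber of $x$ is
contained in $C$. Every $(d-1)$-simplex with vertices in $X$ is a face of a triangulation of $\conv(X)$ with vertices in
$X$, and $C$ lies in the interior of one simplex of that triangulation. Hence $C$ meets no wall, and $C$ is the chamber.

Choose a linear form $\theta$ which is not constant on any line cut out by $\cH$. The closure of each chamber has a unique
lowest point for $\theta$, and it is a vertex of $\cH$. Let $\chi(P)$ be the number of chambers with lowest point
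$P$, so that $f_d^*=\sum_P\chi(P)$. By Greene and Zaslavsky \cite[Theorem 3.1]{GZ}, a central arrangement of rank $d$ with normals
$M$ has exactly $\Phi_d(M)$ regions on which a generic linear form is positive. If $P$ is not singular, the walls
near $P$ coincide with the hyperplanes of $M^*(P)$. By convexity $\chi(P)=\Phi_d(M^*(P))$, both sides being $0$ if
$M^*(P)$ has rank less than $d$. For any $P$, a chamber with lowest point $P$ contains a region of $\cH$ with
lowest point $P$, so $\chi(P)\le\Phi_d(M(P))\le b(M(P))$. Also $\Phi_d(M^*(P))\le b(M(P))$. The second and third limits in
Theorem \ref{Local} now give $f_d^*\sim c^*(\Phi_d,\R^d)D^{d^2}$. This proves Theorem \ref{Main}.

For Corollary \ref{Grid} we may assume $m\le n$, and we take $d=2$ and $K=[0,1]^2$. The graph $AC(m,n)$ has
$f_0^*$ nodes and $f_2^*$ cells. The graph $LC(m,n)$ is the part of $\cH$ in $K$. Let $k(P)$ be the number of lines through
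$P$. As in (\ref{Euler}), up to $O(D^2)$ it has $\sum_P1$ nodes and $\sum_P(k(P)-1)$ cells, where $P$ runs over
the vertices interior to $K$. Theorem \ref{Local} with $W=(0,1)^2$ completes the proof.\qed

\begin{rem}
Our results are asymptotic, and we do not obtain exact formulas like those of \cite{PR}. The proof of Theorem
\ref{Main} gives no rate of convergence, and we have not found closed forms for its constants. On the other
hand, Theorem \ref{Local} says more than Theorem \ref{Main}. Taking for $\Phi$ the indicator of one matroid, we see that every simple
matroid of rank $d$ which is representable over $\Q$ occurs at a positive limiting proportion of the vertices of $\cH$.
\end{rem}

\end{document}
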